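# Extension variables give exponential speed-ups in modal and linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditional exponential separations between Frege and extended Frege systems for the same logic. They hold for intuitionistic and classical linear logic, the basic modal logics with the universal modality, common knowledge logic, CTL, and K + □□p → □□□p. The proof makes the closure method behind Jeřábek's implicational lower bound adaptive. In this form the method applies to formulas but not to circuits. We also give a separation for a transitive modal logic, and show that one for K itself would resolve a classical open problem.

## 1. Introduction

A Frege system is a Hilbert calculus with finitely many schematic rules. Extended Frege (EF) may also abbreviate formulas by new variables, so EF size corresponds to the number of lines of a Frege proof. Whether abbreviations shorten classical proofs superpolynomially has been open since Cook and Reckhow [CR]. Jeřábek [J2, Question 9.2] asked for such a separation in a non-classical logic. Akbar Tabatabai and Jalali [AJ, §6] asked for one in the substructural and linear setting.

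**Previous results.**

- Hrubeš [H] proved exponential lower bounds on the number of lines in modal and intuitionistic Frege systems.
- Jeřábek [J1] extended them to logics of unbounded branching, and separated EF from substitution Frege there. Jalali [Ja] extended them to substructural logics.
- Akbar Tabatabai and Jalali [AJ] proved exponential size lower bounds for classical and affine linear logic.
- Akbar Tabatabai [A] separated the EF systems of different intuitionistic linear logics.

None of these separates Frege from EF for one logic. To my knowledge, no superpolynomial separation was known for any modal or linear logic.

**Theorem 1.** *Let L be one of the following:*

- *(a) K, KT, K4, S4 or GL, expanded with the universal modality;*
- *(b) K + (□ᵐp → □ᵐ⁺¹p) or KT + (□ᵐp → □ᵐ⁺¹p), for a fixed m ≥ 2;*
- *(c) common knowledge logic over K or KT, or CTL;*
- *(d) intuitionistic or classical linear logic with exponentials, with or without weakening.*

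*There is an explicit sequence of formulas that have L-EF proofs of size $n^{O(1)}$, but require L-Frege proofs of size $2^{\Omega(n^{1/8})}$.*

The modal logics studied in [J2] are transitive and unimodal. A separate, elementary construction gives a separation in that class too, for a purpose-built logic.

**Theorem 2.** *Some finitely axiomatizable extension of K4 has theorems of size O(n) that have Frege proofs with O(n) lines, but require Frege size $2^{\Omega(n)}$.*

There is an obstacle to including K itself.

**Theorem 3.** *If K-EF has a superpolynomial speed-up over K-Frege, then classical Frege is not polynomially bounded or P ⊄ NC¹/poly.*

I do not obtain a separation for classical logic, superintuitionistic logics, S4, or substructural logics without exponentials.

**Method.** The key idea of [J3], following [H, J1], is to evaluate formulas using a closure operator associated with a proof. A small monotone circuit computes the closure, so a monotone circuit lower bound rules out short proofs. That argument bounds the number of lines, and so cannot distinguish Frege from EF.

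We use logics that can ask whether a formula holds everywhere. A circuit can ask polynomially many such questions in succession and thereby name a counterexample. This gives short EF proofs. In contrast, the questions asked by formulas of size s can be arranged in O(log s) rounds. The main new step is a closure construction that survives this many rounds at quasipolynomial cost.

## 2. Conventions

Proofs are dag-like, and their size is their number of symbols. L-Frege means the usual Hilbert calculus for L, or any finite calculus in the same language with the same derivable rules. See [EH] for CTL and [AJ] for linear logic.

A derivation is *short* if it has polynomially many lines and distinct subformulas. Naming each subformula by an extension variable turns a short proof into a polynomial-size EF proof. An instance of a fixed derivable rule costs O(1) lines.

Let n be large and $k=\lfloor\sqrt n\rfloor$. In the formulas below, i and j range over [k+1], a and b over [n], and l over [k]. We use two known results.

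**Clique–colouring bound** [AB]. A monotone circuit that accepts all n-vertex graphs with a (k+1)-clique and rejects all k-colourable graphs has size $2^{\Omega(n^{1/4})}$.

**Pigeonhole principle** [CR]. The pigeonhole principle has short classical proofs. Hence the formulas

$$\bigvee_a z_{ia},\qquad \bigvee_l w_{al},\qquad \neg(z_{ia}\wedge z_{jb}\wedge w_{al}\wedge w_{bl})\quad(i<j) \tag{PHP}$$

have a short classical refutation. Here a = b is allowed, and pigeon i occupies hole l when $\bigvee_a(z_{ia}\wedge w_{al})$ holds.

## 3. Adaptive closure

Let X be the set of injections [k+1] → [n], and let Y be the set of maps [n] → [k]. For a ≠ b put

$$P_{ab}=\{y\in Y:y(a)\ne y(b)\}.$$

A *family* is a collection 𝓑 of subsets of Y that contains ∅, Y and every $P_{ab}$. For a graph G on [n], let $\mathrm{cl}_{\mathcal B}(G)$ be the least subcollection F of 𝓑 such that:

- F contains Y, and contains $P_{ab}$ for every edge ab of G;
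- if B, B′ ∈ F and B ∩ B′ ⊆ B″ ∈ 𝓑, then B″ ∈ F.

This is a semantic form of the closure in [J3]. It also occurs in the fusion method [R, Ka]. Enlarging 𝓑 can only enlarge the closure.

Identify x ∈ X with the graph consisting of a clique on its range. Say that 𝓑 *refutes* x if $\varnothing\in\mathrm{cl}_{\mathcal B}(x)$.

**Lemma 4.** *A family that refutes every x ∈ X has size $2^{\Omega(n^{1/4})}$.*

*Proof.* The closure is reached in at most |𝓑| iterations. In each iteration, membership of a set is a disjunction of at most |𝓑|² binary conjunctions of earlier memberships. So a monotone circuit of size O(|𝓑|⁴ + n²) decides whether $\varnothing\in\mathrm{cl}_{\mathcal B}(G)$.

By hypothesis, this circuit accepts all graphs with a (k+1)-clique. If y properly colours G, then every member of the closure contains y, so the circuit rejects G. Apply the clique–colouring bound. ∎

A *pseudo-frame* is a pair (𝓑, Z), where 𝓑 is a family and Z is a nonempty subset of X with no point refuted by 𝓑. For S ⊆ Z ∪ Y, define

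$$\beta(S)=\{x\in Z:S\cap Y\in\mathrm{cl}_{\mathcal B}(x)\}.$$

In every pseudo-frame:

- **(F1)** β(S) = Z if Y ⊆ S, and β(S) = ∅ if S ∩ Y = ∅.
- **(F2)** If $S\cap Y=P_{ab}$ and ab is an edge of x ∈ Z, then x ∈ β(S).

Consider the following game with parameters d, m ≥ 1. Round j = 1, …, d has two parts.

1. Questioner names a list $\mathcal L_j$ of at most m subsets of Y. Responder gives a set $M_j(B)\subseteq X$ for each $B\in\mathcal L_j$.
2. Questioner names a list $\mathcal Q_j$ of at most m subsets of X. Responder labels each one "empty" or "nonempty".

Responder wins if, at the end, some pseudo-frame (𝓑, Z) satisfies the following for all j:

- $\mathcal L_j\subseteq\mathcal B$, and $M_j(B)\cap Z=\beta(B)$ for each $B\in\mathcal L_j$;
- each $Q\in\mathcal Q_j$ meets Z exactly when it was labelled "nonempty".

**Lemma 5.** *Put κ = 4d²m²n². If no family of size at most $n^2+\kappa^{2d+1}$ refutes all of X, then Responder has a winning strategy.*

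*Proof.* Responder maintains a growing family 𝓑, starting with the smallest family, which has at most n² members. Add a round 0 with

$$\mathcal L_0=\{\varnothing\},\qquad M_0(\varnothing)=\varnothing,\qquad \mathcal Q_0=\{X\}.$$

Call x *spoiled at j* by 𝓑 if some $B\in\mathcal L_j$ lies in $\mathrm{cl}_{\mathcal B}(x)$ although $x\notin M_j(B)$. For $Q\in\mathcal Q_j$, let Q(𝓑) be the set of points of Q that are not spoiled at any index up to j. This set can only shrink as 𝓑 grows.

Responder answers $\mathcal L_j$ in stage 2j−1, for j ≥ 1, and $\mathcal Q_j$ in stage 2j, for j ≥ 0. A *move* in stage t adds at most $g_t=\kappa^{2d-t}$ sets to the family.

*Stage 2j.* While some move shrinks some nonempty Q(𝓑), with $Q\in\mathcal Q_j$, to at most half its size, make such a move. Each Q accounts for at most 1 + log₂|X| ≤ n² moves.

When no such move remains, put Q° = Q(𝓑). Label Q "nonempty" exactly when Q° ≠ ∅, and in that case declare Q° *protected*.

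*Stage 2j−1.* Add $\mathcal L_j$ to the family. While some move enlarges $\mathrm{cl}_{\mathcal B}(x)\cap\mathcal L_j$ for more than |T|/(2d) points x of some protected set T, make such a move. Since

$$\sum_{x\in T}|\mathrm{cl}_{\mathcal B}(x)\cap\mathcal L_j|\le m|T|,$$

each T accounts for at most 2dm moves. At most dm sets have been protected so far.

When no such move remains, answer $M_j(B)=\{x\in X:B\in\mathrm{cl}_{\mathcal B}(x)\}$.

*Verification.* By these counts, stage t adds at most $(\kappa-1)g_t$ sets. All later stages together add at most

$$(\kappa-1)\sum_{t<t'\le 2d}g_{t'}<g_t$$

sets. Hence the final family 𝓑\* is within a single stage-t move of the family at the end of stage t.

Let Z consist of the points of X that 𝓑\* does not spoil at any index. No point of Z is refuted, because none is spoiled at 0. On Z, the set $M_j(B)$ agrees with membership of B in the final closure. One direction is monotonicity, and the other is the definition of Z.

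A query labelled "empty" misses Z. Suppose $Q\in\mathcal Q_j$ was labelled "nonempty". By the stopping condition of stage 2j, more than half of Q° is not spoiled by 𝓑\* at any index up to j. For each i > j, the stopping condition of stage 2i−1 shows that at most |Q°|/(2d) points of Q° are spoiled at i. Therefore Q° meets Z.

Finally, X was labelled "nonempty" in stage 0. Otherwise a family of size at most $n^2+\kappa^{2d+1}$ would refute all of X. Thus Z ≠ ∅, and Responder wins. ∎

## 4. Small proofs are true in a pseudo-frame

A *two-level frame* consists of disjoint nonempty finite sets Z and Y, with a nonempty set R(x) ⊆ Y for every x ∈ Z. In such a frame put

$$\beta(S)=\{x\in Z:R(x)\subseteq S\}.$$

In both frames and pseudo-frames, write W = Z ∪ Y. A *term* is built from set variables and the constant Y by Boolean operations and β.

Fix a finite set Θ of *tags*. A *value* is a pair (e, S) with e ∈ Θ and S ⊆ W. It is *constant* if S is ∅ or W. Its *type* is (e, 0) if S = ∅, (e, 1) if S = W, and (e, ∗) otherwise.

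An *interpretation* of a finite propositional language gives a *clause* for each r-ary connective and each r-tuple of types. A clause consists of a tag and a term $t(S_1,\dots,S_r)$. To apply a connective to values, use the clause selected by their types. One value (e₁, W) is designated *true*.

A Frege system is *sound* for the interpretation if, in every two-level frame and under every assignment of values, each rule with true premises has a true conclusion.

A *valuation* assigns to each variable a pair (e, S) with S ⊆ X ∪ Y. Restricting these sets to W gives every formula a value in any pseudo-frame.

**Theorem 6.** *Fix an interpretation and a sound Frege system. There is ε > 0 such that the following holds for large n. For every valuation and every proof of size $s\le 2^{\varepsilon n^{1/8}}$, there is a pseudo-frame in which all lines of the proof are true.*

*Proof.* We describe a Questioner with d = ⌊log₂ s⌋ + 2 and m = O(s²). For these parameters,

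$$\kappa^{2d+1}=2^{O(\log s\,\cdot\,\log(sn))}.$$

So Lemmas 4 and 5 give Responder a winning strategy when ε is small. Let Responder follow it.

*Evaluating the subformulas.* A subformula φ of the proof has *level j* if $2^{j-1}\le|\varphi|<2^j$. At most one argument position of a level-j formula holds another level-j formula. This is the step that fails for circuits.

In round j < d, Questioner assigns to each level-j formula φ a type tp(φ) and a pair v(φ) = (e, S) with S ⊆ X ∪ Y. She first builds *candidates* for v(φ). Each is a tag together with a term whose parameters are known sets.

- A variable has one candidate, given by the valuation.
- If φ has no level-j argument, it has one candidate. She applies the clause selected by the known types of its arguments to their known pairs.
- Suppose φ has a level-j argument ψ. She treats the other arguments as before. In place of ψ she tries each candidate (e, t) for ψ, using the type (e, ∗). She also tries each of the 2|Θ| constants, using its own type.

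Thus φ has at most 2|Θ| more candidates than ψ, and there are O(s²) candidates altogether. Each is built from earlier candidates and known sets by a bounded number of operations. So they have O(s²) distinct subterms.

Since β(S) ∩ Y = ∅, the trace on Y of each subterm can be computed without knowing β. Questioner lets $\mathcal L_j$ consist of the traces of all subterms to which β is applied. She then evaluates the candidates, using $M_j(S\cap Y)$ for β(S).

For each resulting candidate set S, she puts S ∩ X and X ∖ S in $\mathcal Q_j$. The answers, the tag and the trace S ∩ Y determine a type for the candidate.

She now chooses v(φ) in order of increasing size. If φ has no level-j argument, she takes its only candidate. Otherwise she takes the candidate built from v(ψ) if tp(ψ) is nonconstant, and the candidate built from the appropriate constant if it is constant. She lets tp(φ) be the type of the chosen candidate.

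In any pseudo-frame witnessing Responder's win, all these evaluations are correct after restriction to W, and so are the types. By induction, v(φ) restricts to the value of φ, and tp(φ) is the type of that value.

*The last round.* Each inference in the proof, including each axiom, is an instance of one of finitely many rules. Evaluating the formulas of that rule from the values of the substituted formulas applies β a bounded number of times. Let 𝒮 be the set of traces on Y of the arguments of these applications.

Questioner knows 𝒮, since she knows the types and traces of all subformulas. In round d she names all intersections of subcollections of 𝒮, for every inference. These are O(s) sets.

*Soundness.* Let (𝓑, Z) witness Responder's win. Fix an inference and its set 𝒮. For x ∈ Z define

$$R(x)=\bigcap\{B\in\mathcal S:B\in\mathrm{cl}_{\mathcal B}(x)\},$$

where the empty intersection is Y. All partial intersections belong to 𝓑, so $R(x)\in\mathrm{cl}_{\mathcal B}(x)$. In particular R(x) ≠ ∅, and R defines a two-level frame on W. For B ∈ 𝒮,

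$$R(x)\subseteq B\iff B\in\mathrm{cl}_{\mathcal B}(x).$$

In this frame, assign to the variables of the rule the pseudo-frame values of the formulas substituted for them. By the displayed equivalence, each subformula of the rule has the same value in the frame as its instance has in the pseudo-frame. Soundness in the frame therefore shows that the inference preserves truth in the pseudo-frame. Induction along the proof finishes the argument. ∎

## 5. Modal logics: Theorem 1(a)–(c)

Each of these logics has a normal modality □ and a definable S4 modality ■ with ■p → □p:

- in (a), ■ is the universal modality;
- in (b), ■p is p ∧ □p ∧ … ∧ □ᵐp;
- for common knowledge, □ is one agent's modality and ■p is p ∧ Cp;
- in CTL, □ is AX and ■ is AG.

Write ◆ = ¬■¬. We use a variant of Hrubeš's formulas:

$$D_{ab}=\bigwedge_l\neg(r_{al}\wedge r_{bl}),\qquad \mathrm{Col}=\bigwedge_a\bigvee_l r_{al},$$

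$$H(\vec q)=\Big(\bigwedge_i\bigvee_a q_{ia}\ \wedge\bigwedge_{i<j,\,a,\,b}(q_{ia}\wedge q_{jb}\to\Box D_{ab})\Big)\to\Box\neg\mathrm{Col}.$$

The separating formula is $\tau_n=◆■H(\vec q)$. It has polynomial size.

### Short proofs

We name a counterexample bit by bit. This is related to Jeřábek's simulations of substitution in extensions of KB and in bimodal expansions [J1]. The prefix ◆■ is the familiar device for interpreting S5 in S4.

Enumerate the variables $q_{ia}$ as $q_1,\dots,q_N$. Define

$$S_0=\neg H(\vec q),\qquad z_t=◆(S_{t-1}\wedge q_t),\qquad S_t=S_{t-1}\wedge(q_t\leftrightarrow z_t).$$

Put $\rho_t=■z_t\vee■\neg z_t$ and $\rho=\bigwedge_t\rho_t$. These formulas have polynomially many distinct subformulas. Each of the following steps has a short proof.

1. **ρ → ■ρ and ◆ρ.** S4 proves $\rho_t\to■\rho_t$. It proves $◆\rho_t$ using the schemata ■◆θ ∨ ◆■¬θ and ■¬θ → ■¬◆θ. Combine these successively using the derivable rule "from A → ■A, ◆A and ◆B, infer ◆(A ∧ B)".

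2. **$\rho\to H(\vec z)$.** Under ρ we have $z_t\to\Box z_t$ and $\neg z_t\to\Box\neg z_t$. So the antecedent of $H(\vec z)$ implies every $\Box\bigvee_a z_{ia}$ and every $\Box(z_{ia}\wedge z_{jb}\to D_{ab})$. The refutation of (PHP), with necessitation and normality, gives □¬Col.

3. **$\rho\to■\neg S_N$.** The variables $\vec q$ occur in H only outside modalities. Hence $S_N\to\neg H(\vec z)$ by Boolean reasoning. Step 2 gives $\rho\to\neg S_N$. Now use ρ → ■ρ.

4. **$\rho\wedge◆S_{t-1}\to◆S_t$.** If $■z_t$, then $◆(S_{t-1}\wedge q_t\wedge z_t)$. If $■\neg z_t$, then $■\neg(S_{t-1}\wedge q_t)$, so $◆S_{t-1}$ gives $◆(S_{t-1}\wedge\neg q_t\wedge\neg z_t)$.

Steps 3 and 4 give $\rho\to■H(\vec q)$. Together with ◆ρ, this proves $\tau_n$.

### The lower bound

Interpret Boolean connectives pointwise, and put

$$I(S)=S\cap(Y\cup\beta(S)).$$

For (a), use a single tag. Interpret □S as Y ∪ β(S) for K, K4 and GL, and as I(S) for KT and S4. The universal modality sends W to W and every other set to ∅. In a two-level frame this is Kripke semantics for R or its reflexive closure, so the calculus is sound.

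For (b) and (c), take the reflexive closure of R and add a *hub* that sees every point and is seen by every point. The tag e ∈ {0,1} records truth at the hub, and the true value is (1, W). Kripke semantics gives the clauses

$$\Box(0,S)=(0,\varnothing),\qquad \Box(1,S)=([S=W],\,I(S)),$$

where [S = W] is a truth value determined by the type. The square of the accessibility relation is universal, so the logics in (b) are sound. For common knowledge, give all agents this relation and interpret C as the universal modality.

For CTL, reflexivity makes A[φ U ψ] equal to ψ. Moreover,

$$\mathrm E[(e,S)\,\mathrm U\,(f,T)]=\begin{cases}(1,\ S\cup T)&\text{if }f=1,\text{ or if }e=1\text{ and }T\ne\varnothing,\\ \big(0,\ T\cup(S\cap(Z\setminus\beta(W\setminus T)))\big)&\text{otherwise.}\end{cases}$$

The first case is exactly the case where the formula holds at the hub, and then every point of S can move to the hub. In the second case, a successful path avoids the hub and uses at most one R-edge. So CTL also has a sound interpretation.

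By (F1), each of these interpretations has the following property in every pseudo-frame: ■ fixes the true value and sends every other value to the everywhere-false value.

Let $q_{ia}$ hold exactly on {x ∈ X : x(i) = a}, and $r_{al}$ exactly on {y ∈ Y : y(a) = l}. Both are false at the hub, if there is one. Consider any pseudo-frame and any x ∈ Z.

For a ≠ b, the formula $D_{ab}$ holds on Z and at the hub, and its trace on Y is $P_{ab}$. By (F2) and injectivity of x, the antecedent of H holds at x. Since Col holds throughout Y, (F1) shows that □¬Col fails at x.

Thus H is not true. Consequently ■H and $\tau_n$ are everywhere false in every pseudo-frame. By Theorem 6, every Frege proof of $\tau_n$ has size $2^{\Omega(n^{1/8})}$. ∎

## 6. Linear logic: Theorem 1(d)

Write products and powers for ⊗, and sums for ⊕, with units 1 and 0. Use variables $q_{ia}$, $r_{al}$, u, o, and $p_{ab}$ for a ≠ b. Let $p_{aa}$ stand for o, and put $\mathrm{Col}=\prod_a\sum_l r_{al}$. Consider these hypotheses:

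- **(L0)** v ⊸ 1, for each of these variables v;
- **(L1)** $\sum_a q_{ia}^{\,k}$, for each i;
- **(L2)** $q_{ia}q_{jb}\multimap(p_{ab}+u)$, for i < j and all a, b;
- **(L3)** $p_{ab}r_{al}r_{bl}\multimap o$, for a ≠ b and all l;
- **(L4)** (Col ⊸ o) ⊸ u;
- **(L5)** !u ⊸ 0.

Let G be their &-conjunction. The separating formula is $\sigma_n={!G}\multimap0$. We give short proofs in the weakest of the four logics, and prove the lower bound in the strongest.

### Short proofs in intuitionistic linear logic

It suffices to give a short derivation of 0 from the hypotheses. Prefixing each line with "!G ⊸" then gives a short proof of $\sigma_n$, by the usual deduction argument.

Write A ≤ B when A ⊸ B has been derived, and put A ⇒ B = !(A ⊸ B). Call a formula *open* if it is built from 0, 1 and formulas !A by products and sums.

By induction, an open t has a short derivation of t ≤ !t. Hence t ≤ 1, t ≤ tt, and

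$$t\le(A\Rightarrow B)\quad\text{is interderivable with}\quad tA\le B.\tag{1}$$

So open formulas obey intuitionistic logic, with product, sum, ⇒ and 0 as its connectives. For open t, put ¬t = (t ⇒ 0).

Write A ⇏ B when (A ⇒ B) ≤ 0 has been derived. In that case (1) lets us infer t ≤ 0 from tA ≤ B, for any open t.

**Lemma 7 (selection).** *Suppose $C(A_1+\dots+A_h)\nRightarrow B$. With $h^{O(1)}$ additional lines and subformulas, we obtain open formulas $z_1,\dots,z_h$ such that:*

1. *$z_az_b\le0$ for a ≠ b;*
2. *$\neg\sum_a z_a\le0$;*
3. *$C\sum_a z_aA_a\nRightarrow B$.*

*Proof.* Put $t_a=(CA_a\Rightarrow B)$ and $z_a=t_1\cdots t_{a-1}\,\neg t_a$. Part 1 follows from $t_a\,\neg t_a\le0$.

We have $t_1\cdots t_h\,C\sum_aA_a\le B$, so $t_1\cdots t_h\le0$.

We claim that if t is open and $tz_a\le0$ for all a, then t ≤ 0. Indeed, suppose $tt_1\cdots t_a\le0$. Then $tt_1\cdots t_{a-1}\le\neg t_a$, and contraction for open formulas gives

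$$tt_1\cdots t_{a-1}\le tz_a\le0.$$

Downward induction from a = h proves the claim.

For part 2, apply the claim to $t=\neg\sum_a z_a$. For part 3, take $t=(C\sum_bz_bA_b\Rightarrow B)$. Then $tz_aCA_a\le B$, so $tz_a\le t_a$. Also $tz_a\le\neg t_a$. Hence $tz_a\le0$, and the claim applies. ∎

By (L5), 1 ⇏ u. For each i in turn, multiply the left side by the sum in (L1), which is at least 1, and apply Lemma 7. This yields

$$Q_1\cdots Q_{k+1}\nRightarrow u,\qquad Q_i=\sum_a z_{ia}q_{ia}^{\,k}.\tag{2}$$

Define

$$Q_i'=\sum_a z_{ia}q_{ia},\qquad T_{ij}=\sum_{a,b}z_{ia}z_{jb}p_{ab},\qquad T=\prod_{i<j}T_{ij}.$$

Since the $z_{ia}$ are open, $Q_i\le(Q'_i)^k$. By (L2), $Q'_iQ'_j\le T_{ij}+u$. By (L0), $T_{ij}\le1$ and u ≤ 1. Each index belongs to exactly k pairs, so

$$\prod_iQ_i\ \le\ \prod_{i<j}Q'_iQ'_j\ \le\ \prod_{i<j}(T_{ij}+u)\ \le\ T+u.$$

The last inequality is derived one factor at a time, using (A+u)(B+u) ≤ AB+u for A, B, u ≤ 1.

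Let t = (T·Col ⇒ o). By (L4), tT ≤ u. Thus $t\prod_iQ_i\le u$, and (2) gives t ≤ 0. In other words, T·Col ⇏ o.

Apply Lemma 7 to each of the n factors of Col. We obtain

$$TR_1\cdots R_n\nRightarrow o,\qquad R_a=\sum_l w_{al}r_{al}.\tag{3}$$

Fix i < j and a, b, l, and now let $t=z_{ia}z_{jb}w_{al}w_{bl}$. All factors $T_{i'j'}$ and $R_{a'}$ are at most 1. For a ≠ b, Lemma 7(1) and (L3) therefore give

$$t\,TR_1\cdots R_n\le p_{ab}r_{al}r_{bl}\le o.$$

For a = b, the left side is at most $p_{aa}=o$. In both cases (3) gives t ≤ 0.

Together with Lemma 7(2), this derives the double negations of all the formulas (PHP) in the intuitionistic logic of open formulas. Doubly negating each line of the short classical refutation, as in Glivenko's theorem, gives a short derivation of 0.

### The lower bound in affine classical linear logic

In a two-level frame, the sets fixed by I are the upward closed sets. They form a Heyting algebra with S → T = I((W ∖ S) ∪ T). We use its *disconnected rotation*, a standard construction; see [Jen].

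The elements are S⁺ and S⁻, for upward closed S. Positive elements are ordered by inclusion and negative elements by reverse inclusion. Every negative element lies below every positive one. Linear negation flips the sign. Put

$$S^+T^+=(S\cap T)^+,\qquad S^+T^-=T^-S^+=(S\to T)^-,\qquad S^-T^-=W^-.$$

Set 1 = ⊤ = W⁺ and 0 = ⊥ = W⁻. The product is associative, because (S ∩ T) → U equals S → (T → U) and every product with two negative factors is 0.

Checking signs shows that vw = 0 exactly when $v\le w^\perp$. Hence $v\multimap w=(vw^\perp)^\perp$ is a residual of the product. Interpret & and ⊕ as meet and join. Put !v = 1 if v = 1, and !v = 0 otherwise. This operation satisfies the axioms and rule for !, so we have a model of affine classical linear logic.

To obtain an interpretation, use the tags + and −, with true value (+, W). Each connective first applies I to its arguments and then acts as above. In a frame, I(S) = W exactly when S = W. So the clause for ! depends only on the type, and the calculus is sound. On positive arguments we use these terms:

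| Connective | Term |
|---|---|
| ⊗ and & | I(S) ∩ I(T) |
| ⊕ | I(S) ∪ I(T) |
| ⊸ | I((W ∖ I(S)) ∪ I(T)) |

Give every variable the positive tag, and put

$$q_{ia}=Y\cup\{x:x(i)=a\},\qquad r_{al}=\{y:y(a)=l\},$$

$$p_{ab}=P_{ab}\cup\{x:ab\text{ is an edge of }x\},\qquad u=Y,\qquad o=\varnothing.$$

Consider any pseudo-frame. By (F1) and (F2), I fixes every subset of Y, every superset of Y, and every $p_{ab}$. An implication between positive values is true whenever I(S) ⊆ I(T). We check the hypotheses.

- (L0) is immediate.
- (L1) is true because the sets $q_{ia}$, for a ∈ [n], contain Y and cover W.
- (L2) is true because u covers Y, while x(i) = a and x(j) = b make ab an edge of x.
- In (L3), the set of the antecedent is empty.
- In (L4), Col has set Y. So Col ⊸ o has set I(Z), which is empty by (F1).
- In (L5), u is not true because Z ≠ ∅. So !u = 0, and (L5) evaluates as 0 ⊸ 0. By (F1), terms on constant arguments evaluate as they do in a frame, so this is true.

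Thus G is true, and $\sigma_n$ has the value 1 ⊸ 0 = 0 in every pseudo-frame. Theorem 6 gives the lower bound and completes the proof of Theorem 1. ∎

## 7. A transitive logic: Theorem 2

We use the Rieger–Nishimura ladder, and mark parts of a frame by variable-free formulas, as in the undecidability constructions of [CZ].

The *ladder* is ℕ, where i sees j if j = i or j ≤ i−2. It is reflexive and transitive. If S ⊆ ℕ has minimum m, then ◇S is either [m, ∞) or [m, ∞) ∖ {m+1}.

Say that S *breaks* at i ≥ 1 if it contains exactly one of i−1 and i. The *height* of a formula is the last break of its truth set on the ladder, or 0 if there is none.

**Lemma 8.** *If all variables are false outside {0,1,2}, then a formula of height h has size $2^{\Omega(h)}$.*

*Proof.* It suffices to show that, for h ≥ 8, a formula of height at least h contains two disjoint subformula occurrences of height at least h−4.

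Take ◇ as primitive, and choose a minimal subformula of height at least h. Boolean operations create no new breaks, so it has the form ◇ψ. The least point m satisfying ψ is at least h−2.

View ψ as a Boolean combination of variables and ◇-formulas. Since ψ breaks at m, one of these occurrences, θ, breaks at m. It is a ◇-formula, so its least point m′ is at least m−2 and at most m.

Suppose all the other occurrences have height below m−2. Then on [m−3, ∞), ψ agrees with θ or with ¬θ. Both ψ and θ are false at m′−1 and at all smaller points, so ψ and θ have the same truth set. Therefore ◇ψ and θ have the same truth set, contradicting minimality. So a second occurrence has height at least m−2 ≥ h−4. ∎

Put λ = ◇⊤ ∧ □◇⊤, γ = ◇⊤ ∧ □□⊥, and χ = ¬λ ∧ ¬γ. For variables a, b, c, e, let V(a,b,c) be

$$\Diamond a\wedge\Diamond b\wedge\Diamond c\wedge\Box\big[(a\vee b\vee c\to\lambda)\wedge(a\to\neg\Diamond(b\vee c))\wedge(b\to\neg\Diamond(a\vee c))\wedge(c\to\neg\Diamond b)\big].$$

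Let J(a,b,c,e) = V(a,b,c) ∧ ◇(χ ∧ e ∧ ¬◇b). Our logic is K4 with the axiom

$$\Diamond\gamma\wedge J(a,b,c,e)\to J\big(b,\ c,\ \lambda\wedge\Diamond b\wedge\neg\Diamond c\wedge\neg b,\ \Diamond(\chi\wedge e)\big).\tag{4}$$

Put $e_0=e$ and $e_{j+1}=\Diamond(\chi\wedge e_j)$. The formula

$$\xi_n=\Diamond\gamma\wedge J(a,b,c,e)\to\Diamond(\chi\wedge e_{n+1})$$

has size O(n). It follows in O(n) lines from n+1 successive instances of (4).

For the lower bound, add the following irreflexive points to the ladder:

- points $t_0,\dots,t_n$, where $t_i$ sees $t_j$ and the ladder point j for each j < i;
- a point g that sees only $t_0$;
- a root that sees all other points.

This frame is transitive. The formula λ defines the ladder, γ defines g, and ◇γ defines the root. Apart from the root, χ holds exactly at the $t_i$.

Make a, b, c, e true exactly at 0, 1, 2, $t_0$, respectively, and make all other variables false. The antecedent of $\xi_n$ holds at the root. Its conclusion fails there, since $e_j$ holds at $t_i$ only if i ≥ j. So every proof of $\xi_n$ contains an instance of (4) that fails at the root.

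Consider such an instance, and now let a, b, c, e denote the substituted formulas. Their truth sets, apart from the root, are constrained by V as follows. The sets a, b, c are nonempty subsets of the ladder, and a and c are disjoint. Every point of b is incomparable with every point of a ∪ c. Incomparable ladder points differ by exactly 1, and no point of a sees c. Therefore

$$a=\{h-1\},\qquad b=\{h\},\qquad c=\{h+1\}$$

for some h ≥ 1. The third argument in the conclusion of (4) then defines {h+2}, so the V-part of the conclusion holds.

The last conjunct of the antecedent is witnessed by some $t_i$ with i ≤ h. If i < n, then $t_{i+1}$ witnesses the last conjunct of the conclusion. Since the instance fails, i = n, and so h ≥ n. By Lemma 8, the formula b has size $2^{\Omega(n)}$. ∎

## 8. The obstacle for K: Theorem 3

Assume that classical Frege is polynomially bounded and P ⊆ NC¹/poly. Then every Boolean circuit has an equivalent polynomial-size formula, and tautological inferences have polynomial-size proofs. We use both facts freely to simulate K-EF in K-Frege.

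Unfold an EF proof of φ into a proof $\lambda_1,\dots,\lambda_t=\varphi$ with polynomially many distinct subformulas. We may assume it uses classical axioms, the K axiom, modus ponens and necessitation. Let Σ = {ψ : □ψ is a subformula of φ}.

For each subformula θ of the proof and each 0 ≤ j ≤ t, define a Boolean function $\mu^j_\theta$ of bits $(s_\psi)_{\psi\in\Sigma}$. It says that θ follows by modus ponens from $\lambda_1,\dots,\lambda_j$ and $\{\psi:s_\psi=1\}$. As in Lemma 4, it has a polynomial-size monotone circuit. Write μ(Σ) and μ(□Σ) for the results of substituting ψ and □ψ, respectively, for each $s_\psi$.

Let $\theta^j$ result from θ by replacing each outermost subformula □χ with $\mu^j_\chi(\Box\Sigma)$. This is a polynomial-size Boolean circuit in the variables and the formulas □ψ with ψ ∈ Σ. Put $E_{-1}=\top$ and

$$E_j=\bigwedge_{\psi\in\Sigma}\big(\mu^j_\psi(\Box\Sigma)\to\Box\psi\big).$$

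We need four facts.

1. **$\lambda_i^j$ is a tautology for i ≤ min(j+1, t).** Use induction on i. The K axiom translates to closure under modus ponens. A necessitation of one of the first j lines translates to the constant true function. Classical steps are preserved.

2. **$E_j$ tautologically implies $\theta^j\leftrightarrow\theta$ for every subformula θ of φ.** This holds because $\Box\psi\to\mu^j_\psi(\Box\Sigma)$ is a tautology for ψ ∈ Σ.

3. **$E_{j-1}$ tautologically implies $\mu^j_\psi(\Sigma)\to\psi$ for ψ ∈ Σ.** For j = 0, this is soundness of modus ponens. For j > 0, fix a Boolean assignment satisfying $E_{j-1}$. The formulas θ for which $\theta^{j-1}$ is true are closed under modus ponens. By facts 1 and 2, they include $\lambda_1,\dots,\lambda_j$ and exactly the true members of Σ.

4. **$\mu^j_\psi(\Box\Sigma)\to\Box\mu^j_\psi(\Sigma)$ has a polynomial-size K-Frege proof.** Represent each gate of the monotone circuit by a small formula. Proceed gate by gate, using □A ∧ □B → □(A ∧ B) and □A ∨ □B → □(A ∨ B).

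Facts 3 and 4, with necessitation, derive $E_j$ from $E_{j-1}$ in polynomial size. So $E_t$ has a polynomial-size proof. Facts 1 and 2 then give a polynomial-size K-Frege proof of φ. ∎

## References

[A] A. Akbar Tabatabai, *Exponential gaps between intuitionistic linear extended Frege systems*, arXiv:2609.00422 (2026).

[AB] N. Alon and R. Boppana, *The monotone circuit complexity of Boolean functions*, Combinatorica 7 (1987).

[AJ] A. Akbar Tabatabai and R. Jalali, *Proof complexity of linear logics*, arXiv:2601.22393 (2026).

[CR] S. Cook and R. Reckhow, *The relative efficiency of propositional proof systems*, J. Symbolic Logic 44 (1979).

[CZ] A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.

[EH] E. A. Emerson and J. Halpern, *Decision procedures and expressiveness in the temporal logic of branching time*, J. Comput. System Sci. 30 (1985).

[H] P. Hrubeš, *On lengths of proofs in non-classical logics*, Ann. Pure Appl. Logic 157 (2009).

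[Ja] R. Jalali, *Proof complexity of substructural logics*, Ann. Pure Appl. Logic 172 (2021).

[Jen] S. Jenei, *On the structure of rotation-invariant semigroups*, Arch. Math. Logic 42 (2003).

[J1] E. Jeřábek, *Substitution Frege and extended Frege proof systems in non-classical logics*, Ann. Pure Appl. Logic 159 (2009).

[J2] E. Jeřábek, *On the proof complexity of logics of bounded branching*, Ann. Pure Appl. Logic 174 (2023); arXiv:2004.11282.

[J3] E. Jeřábek, *A simplified lower bound for implicational logic*, arXiv:2303.15090.

[Ka] M. Karchmer, *On proving lower bounds for circuit size*, Structure in Complexity Theory, 1993.

[R] A. Razborov, *On the method of approximations*, STOC 1989.
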